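\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\inv{^{-1}}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\ff{\mathfrak f}
\newcommand\fs{\mathfrak s}
\newcommand\Ga{\mathbb G}
\newcommand\La{\mathbb L}
\newcommand\Ha{\mathbb H}
\newcommand\Ra{\mathbb R}
\newcommand\Qa{\mathbb Q}
\newcommand\Za{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Local rigidity via Lyapunov operators]{Local rigidity for cocycles via Lyapunov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fisher and Margulis on
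perturbations of constant cocycles over measure preserving actions
of higher rank semisimple groups and their lattices. The theorem is
proved in its original generality, including non-ergodic actions,
all local fields of characteristic zero, and continuity of the
conjugacy.

No cocycle superrigidity theorem is assumed. We encode each Lyapunov
splitting as a linear operator, and obtain from these operators a
representation of the Lie algebra of the acting group at almost
every point. The conjugacy is a continuous function of this
representation.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $G=\prod_{i\in I}G_i$ be a finite product of groups of the
following kind. For each $i$ there are a local field $k_i$ of
characteristic zero and a connected, simply connected, semisimple
$k_i$-group $\Ga_i$, all of whose simple factors have $k_i$-rank at
least two. The group $G_i$ is $\Ga_i(k_i)$ or, when $k_i$ is
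Archimedean, possibly its universal cover. Let $\Gamma<G$ be a
lattice, and let $L=\La(k)$ for a linear algebraic group $\La$ over
a local field $k$ of characteristic zero. Fisher and Margulis
\cite{FM} showed that a small perturbation of a constant $L$-valued
cocycle, over an action of $G$ or $\Gamma$, differs from it only by
a small conjugacy and a small commuting error. Our aim is a simpler
proof of this result.

We write $D$ for either $G$ or $\Gamma$, and fix a compact symmetric
generating set $Q\ni1$ of $D$. All actions are Borel and preserve
the measure of a standard probability space $(S,\mu)$. Identities
involving $d\in D$ and $x\in S$ are asserted for each $d$ and almost
every $x$. If $U$ is a neighborhood of $1$ in $L$, a cocycle
$\alpha:D\times S\to L$ is {\em $U$-close} to a homomorphism $\pi$
if $\alpha(d,x)\in\pi(d)U$ for each $d\in Q$ and almost every $x$.

We begin with the statement for $G$, which is
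\cite[Theorem 1.1]{FM}.

\begin{theorem}
\label{theorem:G}
Let $\pi_0:G\to L$ be a continuous homomorphism and
$Z=Z_L(\pi_0(G))$. For every neighborhood $U$ of $1$ in $L$ there is
a neighborhood $U'$ of $1$ with the following property. If $G$ acts
on $(S,\mu)$ and $\alpha:G\times S\to L$ is a Borel cocycle that is
$U'$-close to $\pi_0$, then there are a measurable map $\phi:S\to L$
and a cocycle $z:G\times S\to Z$ such that
\begin{enumerate}
\item $\alpha(g,x)=\phi(gx)\inv\pi_0(g)z(g,x)\phi(x)$;
\item $\phi$ takes values in $U$;
\item $z$ is $U$-close to the trivial homomorphism;
\item $z$ is measurably conjugate in $Z$ to a cocycle with values in
a compact subgroup $C\subset U$.
\end{enumerate}
If $S$ is a locally compact space, $\mu$ has full support, and the
action and $\alpha$ are continuous, then $\phi$ and $z$ may be taken
continuous.
\end{theorem}

The statement for $\Gamma$, which is \cite[Theorem 1.2]{FM}, needs
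some notation. By Margulis' superrigidity theorems, a homomorphism
$\pi_0:\Gamma\to L$ is a product $\pi_0^E\pi_0^K$ of two commuting
homomorphisms, where $\pi_0^E$ extends continuously to $G$ and
$\pi_0^K$ has relatively compact image. We use those theorems for
this notation only.

\begin{theorem}
\label{theorem:Gamma}
Let $\pi_0:\Gamma\to L$ be a homomorphism and $Z=Z_L(\pi_0^E(G))$.
For every neighborhood $U$ of $1$ in $L$ there is a neighborhood
$U'$ of $1$ with the following property. If $\Gamma$ acts on
$(S,\mu)$ and $\alpha:\Gamma\times S\to L$ is a Borel cocycle that
is $U'$-close to $\pi_0$, then there are a measurable map
$\phi:S\to L$ and a cocycle $z:\Gamma\times S\to Z$ such that
\begin{enumerate}
\item $\alpha(\gamma,x)=\phi(\gamma x)\inv\pi_0^E(\gamma)z(\gamma,x)\phi(x)$;
\item $\phi$ takes values in $U$;
\item $z$ is $U$-close to $\pi_0^K$;
\item $z$ is measurably conjugate in $Z$ to a cocycle with values in
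a compact subgroup $C\subset\overline{\pi_0^K(\Gamma)}\,U$.
\end{enumerate}
The continuity assertion of Theorem \ref{theorem:G} holds here too.
\end{theorem}

\noindent{\bf Remark:} We also obtain the refinement
\cite[Theorem 5.1]{FM}, in which the perturbation and the conjugacy
are confined to a normal subgroup of $L$. See Theorem
\ref{theorem:local}.

\medskip
Both theorems rest on a statement about Lyapunov splittings, which
we prove directly.

\begin{defn}
A Borel cocycle $\alpha:D\times S\to GL(V)$ is {\em integrable} if
$\log^+\|\alpha(d,\cdot)\|\in L^1(S)$ for every $d\in D$.
\end{defn}

\begin{theorem}
\label{theorem:splitting}
Let $V$ be a finite dimensional vector space over $\Ra$ or $\Qa_p$.
Let $D$ act ergodically on $(S,\mu)$ and let
$\alpha:D\times S\to GL(V)$ be an integrable cocycle. There is a
measurable family of continuous representations $\pi_x:G\to GL(V)$,
$x\in S$, such that
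\begin{enumerate}
\item $\alpha(d,x)\pi_x(g)\alpha(d,x)\inv=\pi_{dx}(dgd\inv)$ for all
$g\in G$;
\item the Lyapunov exponents and subspaces of the cocycle
$\alpha(d^n,x)$ at $x$ are those of the matrix $\pi_x(d)$.
\end{enumerate}
\end{theorem}

The proof in \cite{FM} first extends Zimmer's cocycle superrigidity
theorem. It treats semisimple algebraic hulls using boundary maps
and their rationality, then reductive hulls, and then the unipotent
radical. The passage to the local statement uses a closed orbit
theorem for representation varieties and the structure theory of
locally compact groups. None of these steps occurs here.

We replace them by two observations. Encode the Lyapunov splitting
of $d$ as the operator $\lambda_d(x)$ whose eigenspaces are the
Lyapunov subspaces and whose eigenvalues record the exponents. The
first observation is that, on any finite dimensional $G$-module of
sections of $\End(V)$, the bracket with such an operator is the
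action of an element of the Lie algebra of $G$. Complete
reducibility then produces $\pi_x$, with no reference to the
algebraic hull. The second is that $d\pi_x$ is a fixed linear
expression in finitely many of the operators $\lambda_d(x)$. This
gives closeness and continuity together, and the expression is the
same on all ergodic components.

Several ingredients are borrowed. The use of the multiplicative
ergodic theorem, and the finite dimensionality argument in Step 1 of
Proposition \ref{proposition:reps}, come from Margulis' proof of
superrigidity \cite[Chapters V and VII]{M}; see \cite{FL} for a
related approach to cocycles. The comparison of hyperbolic
splittings for finitely many group elements is from \cite{MQ,FM}.
Lee \cite{Le} proves, by the strategy of \cite{FM}, a superrigidity
theorem for Lyapunov spectra and a local rigidity theorem that allow
rank one factors. Applying property T to a skew product is Zimmer's
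method \cite[Theorem 9.1.1]{Z}, used for part (4) in \cite{FM}.
Playing a spectral gap against volume growth is familiar from
\cite{Gu}. Lemma \ref{lemma:orbit} is the classical rigidity
argument of \cite{W,NR}.

Section \ref{section:prelim} lists the standard facts we quote and
introduces Lyapunov operators. Theorem \ref{theorem:splitting} is
proved in section \ref{section:splitting}. Section
\ref{section:orbits} treats nearby homomorphisms of Lie algebras,
and section \ref{section:local} contains the proof of Theorems
\ref{theorem:G} and \ref{theorem:Gamma}.

\section{{\bf Preliminaries}}
\label{section:prelim}

\subsection{\bf Algebraic groups and lattices}
By restriction of scalars we assume that $k=\Ra$ or $\Qa_p$. We fix
an embedding $\La<GL(V)$ and a norm on $V$, and write $\fl$ for the
Lie algebra of $L$. Let $\Ga$ be the product of the restrictions of
scalars to $k$ of those $\Ga_i$ for which $k_i$ is a finite
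extension of $k$. Let $\fg$ be its Lie algebra over $k$, which may
be zero. There is a natural surjection $G\to\Ga(k)$. A {\em
representation} of $G$ is a continuous finite dimensional one over
$k$. We use the following facts.

\begin{enumerate}
\item[(G1)] Representations of $G$ factor through rational
representations of $\Ga$ \cite[I.2.6]{M}. So $\pi\mapsto d\pi$
identifies them with representations of $\fg$, and $\pi(g)$ depends
continuously on $(d\pi,g)$. They are completely reducible and fall
into finitely many equivalence classes in each dimension.

\item[(G2)] The image of $D$ in $\Ga$ is Zariski dense
\cite[II.4.4]{M}.

\item[(G3)] The group $D$ has property T
\cite[Chapter 1 and Section 3.5]{BHV}. Thus there is $\kappa>0$ such
that, in any unitary representation,
$$\kappa\|v-Pv\|\le\sup_{d\in Q}\|dv-v\|,$$
where $P$ is the orthogonal projection onto the invariant vectors.

\item[(G4)] There is a Borel section $\sigma:G/\Gamma\to G$ such
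that, for each $g\in G$, the word length in $\Gamma$ of
$\sigma(g\omega)\inv g\sigma(\omega)$ is an integrable function of
$\omega\in G/\Gamma$.
\end{enumerate}

Fact (G4) is trivial for cocompact $\Gamma$. In general it holds
because $\Gamma$ is undistorted in $G$ \cite{LMR} and $\sigma$ can
be chosen with integrable word length in $G$. For the groups
considered here, see \cite[Section 5]{S}.

In each simple factor of $G$ fix a maximal split torus and a scalar
$t$ with $|t|>1$, real and positive in the Archimedean case. Let $A$
be generated by the center of $G$ and the values at $t$ of the
cocharacters of these tori. In a universal cover, these values are
lifted along one parameter subgroups. Then $A$ is a finitely
generated abelian group. Call $a\in A$ {\em generic} if its
component in each simple factor is non-central. Generic elements
generate $A$. They have the following properties.

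\begin{enumerate}
\item[(A1)] A generic element is ergodic in every ergodic action of
$G$.
\item[(A2)] $G=Z_G(s_1)\cdots Z_G(s_l)$ for some generic
$s_1,\dots,s_l$.
\item[(A3)] Let $D=G$. There are generic $a_1,\dots,a_r$, a compact
set $Q_0$ and a constant $c$ such that every $g\in Q^n$ has the form
$qa_1^{m_1}\cdots a_r^{m_r}q'$ with $q,q'\in Q_0$ and $|m_i|\le cn$.
\end{enumerate}

Property (A1) is the Mautner phenomenon \cite[II.3.3]{M}: the
subgroups contracted by $a$ and by $a\inv$ generate $G$. For (A2),
note that each root group is centralized by a generic element, since
every simple factor has rank at least two. The big cell
$N^-Z_G(A)N^+$ is a finite product of root groups and $Z_G(A)$. It
is open and dense, so its square is $G$. For (A3), the Cartan
decomposition gives $G=Q_0AQ_0$ with $Q_0$ compact, and $A$ is
undistorted in $G$ because it is a retract of the closed cocompact
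subgroup $AN^+$.

\subsection{\bf Cocycles and Lyapunov operators}
A cocycle is a Borel map satisfying
$\alpha(dd',x)=\alpha(d,d'x)\alpha(d',x)$. The function
$\ell(d)=\int\log^+\|\alpha(d,x)\|\,d\mu$ is measurable and
subadditive. So if it is finite almost everywhere on $D$, then it is
finite everywhere and, by Steinhaus' theorem, bounded on compact
sets.

Let $\beta:\Za\times S\to GL(V)$ be an integrable cocycle over a
transformation $T$. By the multiplicative ergodic theorem
\cite[V.2.1]{M}, for almost every $x$ there is a splitting
$V=\bigoplus_{\chi\in\Ra}V_\chi(x)$, measurable in $x$, with the
following property. For $v\ne0$, the sequence
$\frac1n\log\|\beta(n,x)v\|$ converges as $n\to+\infty$ to the
largest $\chi$ for which $v$ has a non-zero component in
$V_\chi(x)$, and as $n\to-\infty$ to the smallest. We call these
limits the {\em forward} and {\em backward exponents} of $v$.

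Fix an injective additive map $\iota:\Ra\to k$, the identity if
$k=\Ra$. One exists because $\Ra$ and $\Qa_p$ have the same
dimension over $\Qa$. The {\em Lyapunov operator} $\lambda_\beta(x)$
is multiplication by $\iota(\chi)$ on $V_\chi(x)$. It determines the
splitting and the exponents. It is measurable when the exponents are
constant, and we need measurability in no other case. For a matrix
$g$, viewed as a constant cocycle, we write $V_\chi(g)$ and
$\lambda(g)$. For the cocycle $\alpha(d^n,x)$ we write $V_\chi(d,x)$
and $\lambda_d(x)$.

\begin{lemma}
\label{lemma:functor}
Let $\beta$ and $\beta'$ be integrable cocycles over $T$, acting on
$V$ and $V'$.
\begin{enumerate}
\item If $\Phi:S\to\Hom(V',V)$ is measurable and
$\beta(n,x)\Phi(x)=\Phi(T^nx)\beta'(n,x)$, then
$\lambda_\beta\Phi=\Phi\lambda_{\beta'}$ almost everywhere.
\item If $\beta$ takes values in $L$, then $\lambda_\beta(x)\in\fl$
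almost everywhere, and
$\lambda_{\tau\circ\beta}=d\tau(\lambda_\beta)$ for every rational
representation $\tau$ of $\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, $\Phi(T^nx)$ is bounded along a sequence
$n\to+\infty$ and along a sequence $n\to-\infty$. So for
$v\in V'_\chi(x)$, the vector $\Phi(x)v$ is zero or has forward
exponent at most $\chi$ and backward exponent at least $\chi$. It
therefore lies in $V_\chi(x)$, which proves (1).

Exponents add under tensor products. They change sign under duality,
by (1) applied to the pairing $V\otimes V^*\to k$. Hence the formula
in (2) holds for sums of tensor products of copies of $V$ and $V^*$.
By (1), the Lyapunov operator in such a representation preserves
each $\La$-invariant subspace and induces the Lyapunov operator on
each subquotient. By Chevalley's theorem \cite[5.1]{B}, $\fl$ is the
stabilizer of one such subspace. Finally, every rational
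representation of $\La$ is such a subquotient.
\end{proof}

Applying (2) to $\Ga$ and a constant cocycle, we find for each
$g\in G$ an element $X_g\in\fg$ such that
\begin{equation}
\label{equation:X}
\lambda(\pi(g))=d\pi(X_g)\quad\text{for every representation $\pi$ of $G$.}
\end{equation}
We have $X_{hgh\inv}=\Ad(h)X_g$. If $a$ is generic, then $X_a$ has a
non-zero component in every simple ideal of $\fg$.

\begin{lemma}
\label{lemma:span}
The elements $X_d$, $d\in D$, span $\fg$.
\end{lemma}

\begin{proof}
By (G2) their span is an ideal. If it is proper, it commutes with
some simple ideal $\fs$. Then by \eqref{equation:X} all eigenvalues
of the group $\Ad(D)|_\fs$ have modulus one, so its traces are
bounded. This group is irreducible by (G2), so it spans a simple
algebra, on which the form $\tr(uv)$ is nondegenerate. Pairing with
a basis chosen from the group shows that $\Ad(D)|_\fs$ is bounded.
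Let $a$ be generic. Poincar\'e recurrence on $G/D$ gives a compact
set $O$ with $a^n\in ODO$ for infinitely many $n>0$. This is
impossible, since $\Ad(a)|_\fs$ has an eigenvalue of modulus greater
than one.
\end{proof}

\section{{\bf Superrigidity for Lyapunov splittings}}
\label{section:splitting}

In this section we prove Theorem \ref{theorem:splitting}. In the
first two subsections $D=G$, the action is ergodic, and
$\alpha:G\times S\to GL(V)$ is integrable. Lattices enter in the
third.

\subsection{\bf Construction of the representations}

\begin{proposition}
\label{proposition:reps}
There is a measurable family of representations $\pi_x$ that
satisfies part (1) of Theorem \ref{theorem:splitting}, and satisfies
part (2) for every generic $a\in A$.
\end{proposition}

\begin{proof}
Let $M$ be the Lie algebra of measurable maps $S\to\End(V)$, modulo
null sets. The group $G$ acts on it by automorphisms:
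$$(g\cdot m)(gx)=\alpha(g,x)m(x)\alpha(g,x)\inv.$$
Let $\ff\subset M$ be the subalgebra of elements whose orbits span
finite dimensional spaces. The action on such a space is Borel,
hence continuous. So $\fg$ also acts on $\ff$.

Let $a$ be generic. By (A1), $\lambda_a\in M$. Lemma
\ref{lemma:functor}(1), with $\Phi(x)=\alpha(g,x)$, gives
\begin{equation}
\label{equation:conj}
g\cdot\lambda_a=\lambda_{gag\inv}.
\end{equation}
In particular $A$ fixes $\lambda_a$.

\smallskip
{\bf Step 1: $\lambda_a\in\ff$.}
The invariant sections of a linear cocycle over an ergodic
transformation form a finite dimensional space. Indeed, the
pointwise rank of finitely many invariant sections is almost
everywhere constant. So any invariant section is a pointwise
combination of a maximal pointwise independent family, and the
coefficients are invariant, hence constant.

Let $F\subset M$ be a finite dimensional $A$-invariant subspace and
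let $s$ be generic. The linear maps $F\to M$ commuting with $s$ are
the invariant sections of a linear cocycle over $s$ with fiber
$\Hom(F,\End(V))$. They therefore form a finite dimensional space.
This space contains $m\mapsto g\cdot m$ for every $g\in Z_G(s)$.
Hence the span of $Z_G(s)\cdot F$ is finite dimensional. It is again
$A$-invariant, as $A<Z_G(s)$. Starting from $F=k\lambda_a$ and using
(A2), we get $\lambda_a\in\ff$.

\smallskip
{\bf Step 2: The action of $\fg$ on $\ff$ is inner.}
Let $F\subset\ff$ be finite dimensional and $G$-invariant.
Evaluation at $x$ is a map $F\to\End(V)$ that intertwines the
representation on $F$ with the cocycle $\Ad\circ\alpha$. By Lemma
\ref{lemma:functor} and \eqref{equation:X},
\begin{equation}
\label{equation:inner}
[\lambda_a,m]=X_a\cdot m\qquad\text{for all }m\in\ff.
\end{equation}
Consider the $G$-module
$$E=\{(u,X)\in\ff\oplus\fg:\ [u,m]=X\cdot m\text{ for all }m\in\ff\}.$$
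The pair $(\lambda_a,X_a)$ generates a finite dimensional submodule
of $E$. Its projection to $\fg$ is an ideal containing $X_a$, so it
is all of $\fg$. By complete reducibility, this projection has an
equivariant linear section $X\mapsto(\theta(X),X)$. Then
$$[\theta(X),\theta(Y)]=X\cdot\theta(Y)=\theta([X,Y]).$$
So for almost every $x$, the map $X\mapsto\theta(X)(x)$ is the
differential of a representation $\pi_x$. Equivariance of $\theta$
is part (1) of Theorem \ref{theorem:splitting}.

\smallskip
{\bf Step 3: $\lambda_a=\theta(X_a)$ for every generic $a$.}
By \eqref{equation:inner}, the element $c=\lambda_a-\theta(X_a)$ is
central in $\ff$. In particular $X\cdot c=[\theta(X),c]=0$ for all
$X\in\fg$, so $G$ fixes $c$. The operators $\lambda_a(x)$ and
$d\pi_x(X_a)=\lambda(\pi_x(a))$ commute and are diagonalizable over
$k$, so $c(x)$ is diagonalizable too. Its eigenvalues and their
multiplicities are constant by ergodicity. Let $W(x)$ be the
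eigenspace of an eigenvalue $t$, and $r$ its dimension. The family
$W(x)$ is $\alpha$-invariant, and $W(x)$ is preserved by
$d\pi_x(\fg)$ and $\lambda_a(x)$.

Let $J(g,x)$ be the logarithm of the factor by which $\alpha(g,x)$
stretches the line $\bigwedge^rW(x)\subset\bigwedge^rV$. Then
$g\mapsto\int J(g,x)\,d\mu$ is a homomorphism $G\to\Ra$, and it
vanishes because $G$ is perfect. By Birkhoff's theorem, the exponent
of $a$ on this line is zero. In other words, $\lambda_a(x)$ has
trace zero on $W(x)$. So does $d\pi_x(X_a)$, because
$\fg=[\fg,\fg]$. Thus $rt=0$, and therefore $c=0$. By
\eqref{equation:X}, this is part (2) for $a$.
\end{proof}

\noindent{\bf Remark:} By \eqref{equation:conj}, part (2) also holds
for the conjugates $d$ of generic elements, and the corresponding
$X_d$ span $\fg$. This is all that section \ref{section:local}
requires when $D=G$. The rest of this section is needed only for
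lattices.

\subsection{\bf Use of property T}
Put $z(g,x)=\alpha(g,x)\pi_x(g)\inv$. Part (1) of Theorem
\ref{theorem:splitting} shows that $z$ is a cocycle, and can be
rewritten as $\pi_{gx}=z(g,x)\pi_xz(g,x)\inv$. Let
$\mathcal H=L^2(GL(V))$, with the left regular representation.

\begin{proposition}
\label{proposition:T}
There is a measurable map $f:S\to\mathcal H\setminus\{0\}$ with
$f(gx)=z(g,x)f(x)$.
\end{proposition}

\begin{proof}
Let $a$ be generic. The space $V_\chi(a,x)=V_\chi(\pi_x(a))$ is
preserved by $\pi_x(a)$. On it, $\pi_x(a)^{-m}$ has norm
$e^{-m\chi+o(m)}$ and $\alpha(a^m,x)$ has norm $e^{m\chi+o(m)}$.
Hence $\log^+\|z(a^m,x)\|=o(m)$ almost everywhere as $|m|\to\infty$.
For $q$ in a compact set, the functions $\log^+\|z(q,\cdot)\|$ are
bounded in probability, since $\ell(q)$ is bounded and
$\sup_q\|\pi_x(q)\inv\|$ is finite for each $x$. Now apply (A3), the
cocycle identity and invariance of $\mu$. For any sequence
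$g_n\in Q^n$, we find that
$$\tfrac1n\log^+\|z(g_n,\cdot)\|\to0\quad\text{in measure.}$$
The same holds for $z(g_n,x)\inv=z(g_n\inv,g_nx)$.

Let $B_r=\{h\in GL(V):\|h\|,\|h\inv\|\le e^r\}$. Its Haar measure
$|B_r|$ grows at most exponentially in $r$. Let $u_r$ be the
indicator function of $S\times B_r$, and let $G$ act unitarily on
$L^2(S\times GL(V))$ through $g(x,h)=(gx,z(g,x)h)$. Fix
$\varepsilon>0$. By the preceding paragraph, for large $n$ and all
$g\in Q^n$ we have $z(g,x)\in B_{\varepsilon n}$ on a set of measure
at least $1/2$. Therefore
\begin{equation}
\label{equation:overlap}
\langle gu_1,u_{\varepsilon n+1}\rangle\ge|B_1|/2\qquad(g\in Q^n).
\end{equation}

Suppose there is no non-zero invariant vector. By (G3) and the
parallelogram law, there is $\rho<1$ such that every vector $v$
satisfies $\|(v+gv)/2\|\le\rho\|v\|$ for some $g\in Q$. Iterating,
we find a convex combination of the vectors $gu_1$, $g\in Q^n$, of
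norm at most $\rho^n\|u_1\|$. Then \eqref{equation:overlap} gives
$|B_1|^{1/2}\le2\rho^n|B_{\varepsilon n+1}|^{1/2}$ for all large
$n$, which is false for small $\varepsilon$.

So there is a non-zero invariant vector. Viewed as a map
$f:S\to\mathcal H$, it satisfies the required identity, and
$\|f(x)\|$ is constant by ergodicity.
\end{proof}

\subsection{\bf Proof of Theorem \ref{theorem:splitting}}
Let $\Omega$ be the space of pairs $(\pi,f)$, where $\pi$ is a
representation of $G$ on $V$ and $f\in\mathcal H\setminus\{0\}$. The
group $G\times GL(V)$ acts on $\Omega$ by
$$(g,h)(\pi,f)=(w\pi w\inv,wf),\qquad w=h\pi(g)\inv.$$
We claim that there is a measurable map $\xi:S\to\Omega$ with
\begin{equation}
\label{equation:xi}
\xi(dx)=(d,\alpha(d,x))\,\xi(x).
\end{equation}
For $D=G$, this restates the two propositions.

For $D=\Gamma$ we induce. Put
$b(g,\omega)=\sigma(g\omega)\inv g\sigma(\omega)$. The action
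$g(\omega,x)=(g\omega,b(g,\omega)x)$ of $G$ on $G/\Gamma\times S$ is
ergodic, and the cocycle $\alpha(b(g,\omega),x)$ over it is
integrable by (G4). Let $\tilde\xi$ satisfy \eqref{equation:xi} for
this cocycle, and set
$\xi(\omega,x)=(\sigma(\omega)\inv,1)\tilde\xi(\omega,x)$. With
$\omega'=g\omega$ and $\gamma=b(g,\omega)$, we obtain
$$\xi(\omega',\gamma x)=(\gamma,\alpha(\gamma,x))\,\xi(\omega,x).$$
For fixed $\omega$, the map $g\mapsto(\omega',\gamma)$ is a measure
class preserving bijection $G\to G/\Gamma\times\Gamma$. By Fubini's
theorem, the identity holds for all $\gamma$ and almost all
$(\omega,\omega',x)$. The case $\gamma=1$ shows that $\xi$ is
essentially independent of $\omega$, and the claim follows.

Write $\xi(x)=(\pi_x,f(x))$ and $z(d,x)=\alpha(d,x)\pi_x(d)\inv$.
The first coordinate of \eqref{equation:xi} is part (1) of the
theorem. The second says that $f(dx)=z(d,x)f(x)$. Fix $d$. For
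almost every $x$, Poincar\'e recurrence gives sequences
$n\to+\infty$ and $n\to-\infty$ along which $z(d^n,x)f(x)\to f(x)$.
Matrix coefficients of $\mathcal H$ vanish at infinity, so along
these sequences $z(d^n,x)$ stays in a compact subset of $GL(V)$.
Since $\alpha(d^n,x)=z(d^n,x)\pi_x(d)^n$, every vector has the same
forward and backward exponents for $\alpha(d^n,x)$ as for
$\pi_x(d)^n$. This is part (2).
\qed

\section{{\bf Orbits of Lie algebra homomorphisms}}
\label{section:orbits}

Let $\Ha$ be a normal $k$-subgroup of $\La$, let $H=\Ha(k)$, and let
$\fh$ be its Lie algebra. For Theorems \ref{theorem:G} and
\ref{theorem:Gamma} one takes $\Ha=\La$. Let $W$ be the space of
linear maps $\fg\to\fh$.

\begin{lemma}
\label{lemma:orbit}
Let $\theta_0:\fg\to\fl$ be a homomorphism. There is a continuous
map $h$ from a neighborhood of $\theta_0$ in $\theta_0+W$ to $H$,
with $h(\theta_0)=1$, such that
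$\Ad(h(\theta))\circ\theta=\theta_0$ whenever $\theta$ is a
homomorphism.
\end{lemma}

\begin{proof}
For $w\in W$ put
$$\partial w(X,Y)=[\theta_0X,wY]-[\theta_0Y,wX]-w[X,Y].$$
Then $\theta_0+w$ is a homomorphism exactly when
$\partial w(X,Y)=-[wX,wY]$. By Whitehead's lemma $H^1(\fg,\fh)=0$,
so $\ker\partial$ is the tangent space to the $H$-orbit of
$\theta_0$. Let $W'$ be a complement to it in $W$. The map
$$H\times W'\to\theta_0+W,\qquad(h,w)\mapsto\Ad(h)\inv\circ(\theta_0+w),$$
is a submersion at $(1,0)$. So it has a continuous local section
$\theta\mapsto(h(\theta),w(\theta))$ through that point. If $\theta$
is a homomorphism, then so is $\theta_0+w(\theta)$. As $\partial$ is
injective on $W'$, we get $\|w(\theta)\|\le c\|w(\theta)\|^2$ for a
constant $c$. Hence $w(\theta)=0$ for $\theta$ near $\theta_0$.
\end{proof}

\noindent{\bf Remark:} Although we do not need them, the
superrigidity theorems \cite[Theorems 1.4 and 1.5]{FM} follow at
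this point. Suppose the cocycle in Theorem \ref{theorem:splitting}
takes values in $L$. Lemmas \ref{lemma:functor} and \ref{lemma:span}
give $d\pi_x(\fg)\subset\fl$, so $\pi_x$ and $z$ take values in $L$.
By Lemma \ref{lemma:orbit}, the $L$-orbits of homomorphisms
$\fg\to\fl$ are open. Using ergodicity, we may therefore conjugate
$\alpha$ so that $\pi_x=\pi$ is constant. Then $z$ takes values in
$Z_L(\pi(G))$, which acts properly on $\mathcal H\setminus\{0\}$.
The cocycle reduction lemma \cite[5.2.11]{Z}, applied to $f$,
conjugates $z$ into a compact subgroup of this centralizer.

\section{{\bf Proof of Local Rigidity}}
\label{section:local}

We treat $G$ and $\Gamma$ together. Let $\pi_0:D\to L$ be a
continuous homomorphism. If $D=G$, put $\pi_0^E=\pi_0$ and let
$\pi_0^K$ be trivial. Let $Z=Z_L(\pi_0^E(G))$ and
$C_0=\overline{\pi_0^K(D)}$. By (G2), $C_0$ is a compact subgroup of
$Z$. Let $H$ be as in section \ref{section:orbits}.

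\begin{theorem}
\label{theorem:local}
The statement of Theorem \ref{theorem:Gamma} holds with $D$ in place
of $\Gamma$. If in addition $\alpha(d,x)\in\pi_0(d)H$, then $\phi$
may be chosen with values in $H$.
\end{theorem}

This contains Theorems \ref{theorem:G} and \ref{theorem:Gamma}. When
$\La$ is a semidirect product $\mathbb A\ltimes\Ha$, it is the
refinement \cite[Theorem 5.1]{FM}; our $z$ is the cocycle written
$(\pi_A^K,z)$ there. The first subsection proves everything except
part (4), and the second proves part (4).

\subsection{\bf Construction of the conjugacy}
We need the standard stability of hyperbolic splittings. We include
a proof that works over any $k$.

\begin{lemma}
\label{lemma:stable}
Given $g\in GL(V)$ and $\delta>0$, there is $\varepsilon>0$ with the
following property. Let $\beta$ be a cocycle over a transformation
$T$ of $(S,\mu)$, with $\|\beta(1,\cdot)-g\|_\infty<\varepsilon$.
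Then there is a measurable $\psi:S\to GL(V)$, with
$\|\psi-1\|_\infty<\delta$, such that for almost every $x$ the
forward and backward exponents of each non-zero vector in
$\psi(x)V_\chi(g)$ are within $\delta$ of $\chi$. If $T$ is a
homeomorphism, $\beta$ is continuous and $\mu$ has full support,
then $\psi$ is continuous.
\end{lemma}

\begin{proof}
Write matrices in blocks according to $V=\bigoplus V_\chi(g)$, and
put $e=\beta(1,\cdot)-g$. We seek $\psi=1+u$, with
$u\in L^\infty(S,\End(V))$ having zero diagonal blocks, such that
$$(g+e)(1+u)=(1+u\circ T)(g+\Delta),$$
where $\Delta$ is the block diagonal part of $e(1+u)$. This equation
reads
\begin{equation}
\label{equation:fixed}
gu-(u\circ T)g=(1+u\circ T)\Delta-e(1+u),
\end{equation}
and both of its sides have zero diagonal blocks.

On each off-diagonal block, either the operator
$u\mapsto g\inv(u\circ T)g$ or its inverse has exponentially
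decaying powers. A Neumann series therefore inverts the left side of
\eqref{equation:fixed}, with a bound depending only on $g$. On the
unit ball, the right side has norm and Lipschitz constant
$O(\varepsilon)$. The contraction principle gives a solution with
$\|u\|_\infty=O(\varepsilon)$. In the continuous case, the iteration
stays in the closed subspace of bounded continuous functions.

Thus $\psi$ conjugates $\beta$ to the block diagonal cocycle
$\beta'$ generated by $g+\Delta$. Choose $m$ so that $g^{\pm m}$ has
norm less than $e^{m(\pm\chi+\delta)}$ on each $V_\chi(g)$. For
small $\varepsilon$ the same bounds hold for $\beta'(\pm m,x)$, and
they give the assertion about exponents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:local}, except part (4)]
We may assume $\alpha(d,x)\in\pi_0(d)H$, by taking $H=L$ if
necessary. Put $\theta_0=d\pi_0^E$. By Lemma \ref{lemma:span},
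choose $d_1,\dots,d_r\in D$ such that the $X_j=X_{d_j}$ form a basis
of $\fg$. Since $\pi_0^K$ is bounded and commutes with $\pi_0^E$, we
have $V_\chi(\pi_0(d_j))=V_\chi(\pi_0^E(d_j))$, and so
$\lambda(\pi_0(d_j))=\theta_0(X_j)$.

Let $\Sigma$ be the set of exponents of the matrices $\pi(d_j)$, for
all $j$ and all representations $\pi$ of $G$ on $V$. It is finite by
(G1). Take $\delta$ smaller than every gap in $\Sigma$. If $U'$ is
small, Lemma \ref{lemma:stable} applies to $g=\pi_0(d_j)$ and the
cocycle $\alpha(d_j^n,x)$, and gives a map $\psi_j$. Define a linear
map $\theta_x:\fg\to\End(V)$ by
\begin{equation}
\label{equation:theta}
\theta_x(X_j)=\psi_j(x)\,\theta_0(X_j)\,\psi_j(x)\inv.
\end{equation}
It is measurable in $x$, and continuous in the continuous case. By
shrinking $\delta$ and $U'$, we can make it as close to $\theta_0$
in $L^\infty$ as we wish.

We claim that for almost every $x$ the map $\theta_x$ is a
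homomorphism lying in $\theta_0+W$, and that
\begin{equation}
\label{equation:equivariant}
\Ad(\alpha(d,x))\circ\theta_x=\theta_{dx}\circ\Ad(d).
\end{equation}
It suffices to check this on almost every ergodic component of
$\mu$. For this purpose we replace $\alpha$ by a version satisfying
the cocycle identity everywhere \cite[B.9]{Z}. Each
$\alpha(d,\cdot)$ is essentially bounded. By Fubini's theorem and
the remark on $\ell$ in section \ref{section:prelim}, $\alpha$ is
integrable on almost every component.

On such a component, Theorem \ref{theorem:splitting} provides
representations $\pi_x$. By part (2) of that theorem, the exponents
of $\alpha(d_j^n,x)$ belong to $\Sigma$. So do those of
$\pi_0(d_j)$. The choice of $\delta$ therefore forces
$\psi_j(x)V_\chi(\pi_0(d_j))\subset V_\chi(d_j,x)$, and equality
follows by counting dimensions. Hence
$$\theta_x(X_j)=\lambda_{d_j}(x)=d\pi_x(X_j).$$
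Thus $\theta_x=d\pi_x$ is a homomorphism, and
\eqref{equation:equivariant} follows from part (1). Now apply Lemma
\ref{lemma:functor}(2) to a representation $\tau$ of $\La$ with
kernel $\Ha$. Since $\tau\circ\alpha=\tau\circ\pi_0$, it gives
$\lambda_{d_j}(x)\in\theta_0(X_j)+\fh$. This proves the claim.

With $h$ as in Lemma \ref{lemma:orbit}, define
$$\phi(x)=h(\theta_x),\qquad
z(d,x)=\pi_0^E(d)\inv\phi(dx)\alpha(d,x)\phi(x)\inv.$$
Part (1) holds by definition, and parts (2) and (3) hold when
$\delta$ and $U'$ are small. We have
$\Ad(\phi(x))\circ\theta_x=\theta_0$ and
$\Ad(\pi_0^E(d))\circ\theta_0=\theta_0\circ\Ad(d)$. So
\eqref{equation:equivariant} becomes
$\Ad(z(d,x))\circ\theta_0=\theta_0$, which means that $z(d,x)\in Z$.
Since $\pi_0^Ez$ is a cocycle and its two factors commute, $z$ is a
cocycle.

In the continuous case, the closed conditions above hold on a dense
set, hence everywhere. The formulas then show that $\phi$ and $z$
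are continuous.
\end{proof}

\subsection{\bf Perturbations of compact valued cocycles}
We have shown that $z$ can be made as close to $\pi_0^K$ as we wish.
Part (4) is therefore a consequence of the next proposition.

\begin{proposition}
\label{proposition:compact}
Let $z:D\times S\to Z$ be a cocycle sufficiently close to $\pi_0^K$.
If $k=\Qa_p$, then $z$ takes values in a compact subgroup of $Z$
contained in $C_0U$. If $k=\Ra$, then $z$ is measurably conjugate in
$Z$ to a cocycle with values in $C_0$.
\end{proposition}

\begin{proof}
For $k=\Qa_p$, choose a compact open subgroup $U_0\subset U$ of $Z$
normalized by $C_0$. If $z(d,x)$ lies in the group $C_0U_0$ for
$d\in Q$, then it does so for all $d$.

For $k=\Ra$ we use a slice, as in \cite{P}. Give the manifold
$Y=Z/C_0$ an invariant measure, and let $o$ be its base point.
Choose a smooth, compactly supported, $C_0$-invariant function
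$f_o\ge0$ on $Y$ whose maximum is attained only at $o$. For $y=go$
put $f_y=gf_o$. The map $y\mapsto f_y$ into the real Hilbert space
$L^2(Y)$ is smooth, injective and equivariant. It has constant rank,
so it is an immersion. The compactly supported function
$$y\mapsto\langle f_o,f_y\rangle=\|f_o\|^2-\tfrac12\|f_y-f_o\|^2$$
thus has a unique maximum, at $o$, and this maximum is
nondegenerate. Replacing $f_o$ in the first slot by a nearby vector
$f$ changes the function slightly, both uniformly on $Y$ and in the
$C^2$ topology near $o$. So there is $\delta>0$ such that, for
$\|f-f_o\|<\delta$, the function $y\mapsto\langle f,f_y\rangle$ has
a unique maximum point $p(f)$, which depends continuously on $f$. By
translation, $p$ is a continuous $Z$-equivariant map to $Y$ from the
$\delta$-neighborhood $\mathcal N$ of the orbit $Zf_o$.

Let $D$ act on $L^2(S,L^2(Y))$ by $(dF)(dx)=z(d,x)F(x)$. Let $F_0$
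be the constant map with value $f_o$, and let $F=PF_0$. If $z$ is
close enough to $\pi_0^K$, then $\|z(d,x)f_o-f_o\|\le\kappa\delta/2$
for $d\in Q$. The set $B=\{x:F(x)\notin\mathcal N\}$ is invariant,
so multiplication by its indicator function $1_B$ commutes with $D$
and with $P$. Applying (G3) to $1_BF_0$ gives
$$\kappa\delta\,\mu(B)^{1/2}\le\kappa\|1_B(F_0-F)\|
\le\tfrac12\kappa\delta\,\mu(B)^{1/2}.$$
Hence $\mu(B)=0$. Write $p(F(x))=\psi(x)C_0$ with $\psi:S\to Z$
measurable. Since $F(dx)=z(d,x)F(x)$ and $p$ is equivariant,
$\psi(dx)\inv z(d,x)\psi(x)\in C_0$.
\end{proof}

This completes the proof of Theorem \ref{theorem:local}, and so of
Theorems \ref{theorem:G} and \ref{theorem:Gamma}.

\end{document}
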